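\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage[left=1.1in, right=1.1in, top=1in, bottom=.9in]{geometry}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\def\QQ{\mathbb{Q}}

\numberwithin{equation}{section}

\begin{document}

\title[A gcd proof of the universal relations]{A greatest common divisor proof of the\\ universal relations for dynamical units}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

Let $K$ be a field and let $f \in K[x]$ have degree at least $2$. Write $f^k$ for the $k$th iterate of $f$, with $f^0 = x$, and write $\mu$ for the M\"obius function. The \emph{generalized dynatomic polynomials} of $f$ are given, for $d \geq 1$, by
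\[
    \Phi_{f,0,d}(x) := \prod_{e\mid d}(f^{e}(x) - x)^{\mu(d/e)},
    \qquad
    \Phi_{f,c,d}(x) := \frac{\Phi_{f,0,d}(f^c(x))}{\Phi_{f,0,d}(f^{c-1}(x))} \quad (c \geq 1).
\]
Doyle, Fili, and Hyde \cite{DFH} discovered congruences between these polynomials which hold for every $f$. They are governed by the \emph{necklace polynomial}
\[
    M_d(x) := \frac{1}{d}\sum_{e\mid d}\mu(d/e)x^{e} \in \QQ[x]
\]
and by the \emph{cocore} of $d$, which is $d$ divided by the product of its distinct prime factors.

In this note we derive their theorem from the computation of one greatest common divisor in $K[x]$. The argument is self-contained and yields the following slightly stronger statement, whose proof is in Section \ref{sec results}.

\begin{thm}
\label{thm intro main}
Fix integers $c, m \geq 0$ and $d, n \geq 1$ for which
\begin{enumerate}
    \item $m \neq c$ or $n \nmid d$,
    \item $m \leq r + \max(c-1,0)$, where $r$ is the cocore of $d$, and
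    \item $M_d(x) \equiv 0 \bmod (x^n - 1)$ in $\QQ[x]$.
\end{enumerate}
Then for every field $K$ and every $f \in K[x]$ with $\deg f \geq 2$,
\[
    \Phi_{f,c,d} \equiv 1 \bmod \Phi_{f,m,n}.
\]
\end{thm}

\begin{remark}
Theorem \ref{thm intro main} contains both assertions of \cite[Thm. 1.1]{DFH}. The first is the statement above with $m > c$ in place of $m \neq c$. The second draws the same conclusion when $d > 1$, $m \leq c - 1$, and $n = 1$. In that situation (1) and (2) hold because $m < c$, and (3) holds because $M_d(1) = 0$ for $d > 1$. The additional cases covered here are those with $m < c$, $n \mid d$, and $n > 1$.
\end{remark}

\subsection{Dynamical units}
Suppose that $f$ is monic with coefficients in the ring of integers of a number field. Evaluating the congruence of Theorem \ref{thm intro main} at a root $\alpha$ of $\Phi_{f,m,n}$ gives
\[
    \prod_\beta (\alpha - \beta) = 1,
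\]
with one factor for each root $\beta$ of $\Phi_{f,c,d}$, counted with multiplicity. The algebraic integers $\alpha - \beta$ are therefore units. Identities of this kind are called \emph{universal relations for dynamical units} in \cite{DFH}. Earlier instances are due to Morton and Silverman \cite{MS} and to Benedetto \cite{benedetto}.

\subsection{Cancelling the common factor}
The idea behind \cite{DFH}, which we keep, is that (2) and (3) make the numerator and denominator of a dynatomic polynomial congruent modulo $f^{m+n} - f^m$. There this congruence is obtained from a theory of necklace operators acting on composition rings. The main difficulty is then to divide, since the denominator need not be invertible modulo $\Phi_{f,m,n}$. Doyle, Fili, and Hyde pass to the generic polynomial and argue root by root. This requires the generic separability of $f^{m+n} - f^m$ in every characteristic, for which they draw on results of Morton \cite{morton} and of Doyle and Poonen \cite{DP}. They then treat the case $c = 0$, the case $c > 0$, and their second assertion in turn. Theirs is the only earlier proof we know of.

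We work instead with the given $f$ and cancel the factor that prevents division. Condition (3) expresses $\Phi_{f,c,d}$ as a product of fractions $G_a/G_b$ whose numerator and denominator are congruent modulo $f^{\ell+n} - f^\ell$ for a suitable $\ell$. We show that, up to a nonzero scalar,
\begin{equation}
\label{eqn intro gcd}
    \gcd(G_b,\, f^{\ell+n} - f^\ell) = G_{\gcd(b,n)}.
\end{equation}
Once this factor is removed from the numerator, the denominator, and the modulus, the denominator is invertible and the fraction is congruent to $1$. Condition (1) ensures that $\Phi_{f,m,n}$ still divides the modulus. Thus the proof needs no composition rings, generic polynomials, or separability, and it treats all cases at once.

\subsection{Related work}
For $c = 0$ we have $G_e = f^e - x$, and the case $c = \ell = 0$ of \eqref{eqn intro gcd} is the known fact that these polynomials form a strong divisibility sequence. Grinberg \cite[\S 6.6]{grinberg} gives an exposition and applies it to the construction of $\Phi_{f,0,d}$. Formula \eqref{eqn intro gcd} extends that fact to preperiodic points, and is close in spirit to the unit theorems of \cite{MS}. The reading of (3) as a pairing of divisors is implicit in the necklace operators of \cite{DFH} and Hyde \cite{hyde}, and it is stated explicitly for squarefree $d$ in \cite[\S 2]{necklace functions}.

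\section{Preliminary results}

In this section we define the polynomials $G_e$ and prove \eqref{eqn intro gcd}. Throughout, $f \in K[x]$ has degree at least $2$, and $(P,Q)$ denotes the ideal of $K[x]$ generated by $P$ and $Q$.

\subsection{Differences of iterates}

\begin{defn}
For $i \geq 0$ and $e \geq 1$, let $F_{i,e} := f^{i+e} - f^i$, which is nonzero since $\deg f \geq 2$. Let $G_{0,e} := F_{0,e}$, and let $G_{i,e} := F_{i,e}/F_{i-1,e}$ for $i \geq 1$.
\end{defn}

Since $F_{i,e}(x) = F_{0,e}(f^i(x))$, the definition of $\Phi_{f,c,d}$ reads
\begin{equation}
\label{eqn mobius}
    \Phi_{f,c,d} = \prod_{e \mid d} G_{c,e}^{\,\mu(d/e)}
\end{equation}
for all $c \geq 0$. M\"obius inversion and telescoping give the familiar identities
\begin{equation}
\label{eqn factor}
    G_{c,n} = \prod_{j \mid n} \Phi_{f,c,j},
    \qquad
    F_{\ell,n} = \prod_{i=0}^{\ell} G_{i,n} = \prod_{i=0}^{\ell}\, \prod_{j \mid n} \Phi_{f,i,j}.
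\end{equation}

Now fix $c \geq 0$, and abbreviate $G_e := G_{c,e}$ and $s := \max(c-1,0)$. Then
\begin{equation}
\label{eqn divided difference}
    G_e = H(f^{s+e}, f^s), \quad\text{where}\quad
    H(y,z) :=
    \begin{cases}
        y - z & \text{if } c = 0,\\
        (f(y) - f(z))/(y - z) & \text{if } c \geq 1.
    \end{cases}
\end{equation}
As $H$ lies in $K[y,z]$, each $G_e$ is a polynomial, and it divides $F_{c,e}$ by definition.

Finally, for any $\ell \geq 0$ and $n \geq 1$, applying $f$ repeatedly to both sides of the congruence $f^{\ell+n} \equiv f^\ell \bmod F_{\ell,n}$ shows that
\begin{equation}
\label{eqn periodic}
    f^a \equiv f^b \bmod F_{\ell,n}
    \quad\text{whenever } a, b \geq \ell \text{ and } a \equiv b \bmod n.
\end{equation}

\begin{lemma}
\label{lem gcd}
Let $a, b, n \geq 1$ and $\ell \geq c$, and put $g := \gcd(b,n)$.
\begin{enumerate}
    \item[(i)] If $a, b \geq \ell - s$ and $a \equiv b \bmod n$, then $G_a \equiv G_b \bmod F_{\ell,n}$.
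    \item[(ii)] $(G_b, F_{\ell,n}) = (G_g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate from \eqref{eqn divided difference} and \eqref{eqn periodic}.

For (ii), we first show that $(F_{c,b}, F_{\ell,n}) = (F_{c,g})$. Both $F_{c,b}$ and $F_{\ell,n}$ are multiples of $F_{c,g}$ by \eqref{eqn periodic}. Conversely, B\'ezout's identity provides a multiple $u \geq \ell$ of $b$ with $u \equiv g \bmod n$. Then \eqref{eqn periodic} gives
\[
    f^c \equiv f^{c+u} \equiv f^{c+g+\ell bn} \equiv f^{c+g},
\]
where the outer congruences are modulo $F_{c,b}$ and the middle one is modulo $F_{\ell,n}$. Hence $F_{c,g} \in (F_{c,b}, F_{\ell,n})$.

Next, $G_b \equiv G_g \bmod F_{c,g}$ by (i), because $b, g \geq 1 \geq c - s$ and $b \equiv g \bmod g$. Since $G_b \mid F_{c,b}$ and $G_g \mid F_{c,g}$, we conclude that
\[
    (G_b, F_{\ell,n}) = (G_b, F_{c,b}, F_{\ell,n}) = (G_b, F_{c,g}) = (G_g, F_{c,g}) = (G_g). \qedhere
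\]
\end{proof}

\subsection{Polynomiality}
The statement of Theorem \ref{thm intro main} presupposes that the $\Phi_{f,c,d}$ are polynomials. This is due to Morton and Patel \cite{MP} for $c = 0$; see Hutz \cite{hutz} for general $c$. It also follows from Lemma \ref{lem gcd} by a classical argument for strong divisibility sequences (compare \cite{grinberg, nowicki}), which we include so that nothing need be quoted.

\begin{lemma}
\label{lem polynomial}
For all $c \geq 0$ and $d \geq 1$ we have $\Phi_{f,c,d} \in K[x]$.
\end{lemma}

\begin{proof}
Let $p \in K[x]$ be irreducible. By \eqref{eqn mobius}, the exponent of $p$ in $\Phi_{f,c,d}$ is
\[
    \sum_{k \geq 1}\ \sum_{e \mid d,\ p^k \mid G_e} \mu(d/e).
\]
Fix $k$ for which the inner sum is nonempty, and let $n \geq 1$ be least with $p^k \mid G_n$. Then $p^k \mid F_{c,n}$, so Lemma \ref{lem gcd}(ii) shows that $p^k \mid G_e$ if and only if $p^k \mid G_{\gcd(e,n)}$, that is, if and only if $n \mid e$. The inner sum is therefore $1$ if $n = d$ and $0$ otherwise. Hence the exponent of $p$ is nonnegative.
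\end{proof}

\section{Results}
\label{sec results}

\begin{proof}[Proof of Theorem \ref{thm intro main}]
Put $\ell := r + s$. Then $\ell \geq m$ by (2), and $\ell \geq c$ because $r \geq 1$.

Reducing $\sum_{e \mid d} \mu(d/e)x^e$ modulo $x^n - 1$, we see from (3) that each residue class modulo $n$ contains as many divisors $e$ of $d$ with $\mu(d/e) = 1$ as with $\mu(d/e) = -1$. These divisors are all multiples of $r$, since $d/e$ is squarefree. Pairing them off in \eqref{eqn mobius} writes $\Phi_{f,c,d}$ as a product of fractions $G_a/G_b$ in which $a$ and $b$ divide $d$, both are at least $r = \ell - s$, and $a \equiv b \bmod n$.

Consider one such fraction and let $g := \gcd(b,n)$. By Lemma \ref{lem gcd}, $G_g$ divides $G_b$ and $F_{\ell,n}$, hence also $G_a$, and the quotients $A := G_a/G_g$, $B := G_b/G_g$, and $Q := F_{\ell,n}/G_g$ satisfy
\[
    A \equiv B \bmod Q \qquad\text{and}\qquad (B,Q) = (1).
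\]
By \eqref{eqn factor}, $Q$ is the product of the polynomials $\Phi_{f,i,j}$ with $0 \leq i \leq \ell$ and $j \mid n$, omitting those for which both $i = c$ and $j \mid g$. Since $g \mid d$, condition (1) shows that $\Phi_{f,m,n}$ is not omitted. Thus $\Phi_{f,m,n}$ divides $Q$, and so $A$ and $B$ represent the same unit of $K[x]/(\Phi_{f,m,n})$.

Taking the product over all the fractions gives $\Phi_{f,c,d} \prod B = \prod A$ in $K[x]$. Reducing modulo $\Phi_{f,m,n}$ and cancelling these units leaves $\Phi_{f,c,d} \equiv 1$.
\end{proof}

\begin{example}
Let $f(x) = x^2 + t$ with $t \in K$, and take $c = 1$, $d = 4$, and $n = 2$, so that $\ell = 2$. Here $G_e = f^e + x$, and $\Phi_{f,1,4}$ is the single fraction $G_4/G_2$. Hence
\[
    \Phi_{f,1,4} - 1 = \frac{f^4 - f^2}{f^2 + x} = \frac{F_{2,2}}{G_2} = \Phi_{f,0,1}\,\Phi_{f,0,2}\,\Phi_{f,2,1}\,\Phi_{f,2,2}.
\]
The last two factors come from the first assertion of \cite[Thm. 1.1]{DFH}, and $\Phi_{f,0,1}$ comes from the second. The factor $\Phi_{f,0,2}$ is one of the additional cases. When $t = -1$, the denominator $G_2 = x^4 - 2x^2 + x$ is not invertible modulo $\Phi_{f,0,2} = x^2 + x$, which shows why $G_g$ must be cancelled before reducing.
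\end{example}

\begin{example}
Condition (1) cannot be dropped for any value of $c$. Take $f(x) = x^2 \in \QQ[x]$, $m = c$, $d = 2$, and $n = 1$, so that (2) and (3) hold. Put $y := x$ if $c = 0$, and $y := -x^{2^{c-1}}$ if $c \geq 1$. Then $\Phi_{f,c,1} = y^2 - y$, which does not divide $\Phi_{f,c,2} - 1 = y^2 + y$.
\end{example}

\end{document}
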